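\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\done}{\hfill{$\Box$}\medskip}

\begin{document}
\title{A note on the entropy and orientation of fully packed rods.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the number of tilings of a large square with $k\times1$ and
$1\times k$ rods grows by a factor $k/(\log\log k+O(1))$ per $k\times k$ cell,
and that long rods in a random tiling tend to be parallel.
\end{abstract}

\section{Introduction}
In \cite{DR}, Dhar and Rajesh study the number $N(L)$ of tilings of a
$kL\times kL$ square with rods, that is, with $k\times1$ and $1\times k$
rectangles. Since $N(L)\ge N(M)^{\lfloor L/M\rfloor^2}$, the limit
$$\lambda_k=\lim_{L\to\infty}N(L)^{1/L^2}$$
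exists; the entropy per site is $k^{-2}\log\lambda_k$. They show that
$\log\lambda_k\sim\log k$. The upper bound, $\lambda_k\le\gamma k$ with
$\gamma\approx1.605$, goes back to Gagunashvili and Priezzhev \cite{GP}.
The lower bound comes from strips: width $2k$ gives
$\log\lambda_k\ge\log k-(\frac12+o(1))\log\log k$, and wider strips reduce
the coefficient $\frac12$. This leaves open the second term, and even
whether $\lambda_k$ is of order $k$.

We settle this by showing (Theorem \ref{entropy}) that
$$\lambda_k=\frac k{\log\log k+O(1)}.$$
So the second term is $-\log\log\log k$, and there is no constant term.

The proof also describes a typical tiling. Long rods are known to line up at
intermediate densities (\cite{DG}, \cite{He}), and this order is expected to
be lost at full packing (\cite{GD}, \cite{KRDS}, \cite{RSO}). We find that it
is present at full packing when $k\to\infty$. If $L\to\infty$ first, rods at
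distance $o(k\log\log k)$ are nearly always parallel (Theorem \ref{local}).
If $k\to\infty$ first, nearly all the rods in the square are parallel
(Theorem \ref{global}). We do not decide whether, for a fixed $k$, the order
survives at infinite distance.

Our tool is the height function with values in a free product, which Kenyon
\cite{K} used for rectangles with an integer side. It descends from the tiling
groups of \cite{CL} and \cite{Thu}, and was applied to rods in \cite{KK}. In
those papers one removes the highest level of the function in order to
construct one tiling. Here we keep all the levels, which cut a tiling into
nested polygons, and use them to count.

\section{The tiling group}
Assume $k\ge3$. A {\bf grid} is an integer translate of the square grid of
mesh $k$, and its squares are {\bf cells}. By a {\bf polygon} we mean a simple
polygon which is a union of cells of one grid. Its area $|R|$ is counted in
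cells and its perimeter $p(R)$ in sides of cells. A {\bf run} is a maximal
horizontal or vertical line of consecutive cells of the polygon.

Let $G=\Z_k*\Z_k$, with generators $h$ and $v$. A lattice path spells an
element of $G$, if we write $h^{\pm1}$ and $v^{\pm1}$ for horizontal and
vertical unit steps. The boundary of a rod spells the identity. Take a tiled
polygon $R$, with the origin at one of its corners. As in \cite{K}, all paths
along tile boundaries from the origin to a lattice point $z$ spell the same
element $g(z)$. The image of $g(z)$ in $\Z_k\times\Z_k$ is $z$ modulo $k$, and
$g$ is the identity at the grid points of $\partial R$.

The group $G$ is the edge set of a tree. The vertices are the cosets of
$\langle h\rangle$ and of $\langle v\rangle$, and the edge $g$ joins
$g\langle h\rangle$ to $g\langle v\rangle$. The values of $g$ on a vertical
unit segment of the tiling lie in one coset of $\langle v\rangle$, and those
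on a horizontal one lie in one coset of $\langle h\rangle$. Call this coset
the {\bf label} of the segment. The two short sides of a rod have the same
label, which we take as the label of the rod. We give the exterior of $R$ the
label $\langle v\rangle$. Then:
\begin{quote}
$(*)$ The label of a segment is equal or adjacent to the label of the rod (or
exterior) on either side of it.
\end{quote}

Call a tiled polygon a {\bf row island} if every rod along its vertical sides
is vertical and has its ends on the lines of its grid. Exchanging the axes
defines a {\bf column island}.

\begin{lemma}\label{decomp}
Every tiled polygon $R$ splits into horizontal rods having their ends on the
grid lines of $R$, and row islands whose grids are vertical translates of the
grid of $R$.
\end{lemma}

\pf Deleting the vertex $\langle v\rangle$ leaves $k$ branches of the tree,
reached through the edges $v^j$, $0\le j<k$. Let $P_j$ be the union of the
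rods whose labels are in the $j$th branch.

The labels on the two sides of a unit segment of $\partial P_j$ are separated
by the edge $v^j$. By $(*)$, the label of the segment is an end of this edge.
So a vertical segment has label $\langle v\rangle$ and lies on a line
$x\equiv0\pmod k$. A horizontal segment has label $v^j\langle h\rangle$ and
lies on a line $y\equiv j$. Hence $P_j$ is a union of cells of the grid of $R$
shifted up by $j$. Moreover a rod of $P_j$ along a vertical segment of
$\partial P_j$ has a label which is in the $j$th branch and adjacent to
$\langle v\rangle$. This label is $v^j\langle h\rangle$, so the rod is
vertical, with its ends on lines $y\equiv j$.

Divide each $P_j$ into components, two cells being adjacent when they share a
side, and fill in the holes of each component. We get polygons contained in
$R$, each a union of rods. The boundary of each is part of the boundary of its
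component, so each is a row island. Any two are nested or have disjoint
interiors, and we keep the maximal ones. The rods which remain have label
$\langle v\rangle$, so they are horizontal with their ends on lines
$x\equiv0$. \done

We call the splitting just constructed the {\bf column decomposition} of $R$.
Its horizontal rods are the {\bf fillers}, its islands are the
{\bf children}, and $j$ is the {\bf shift} of a child. A vertical run of $R$
consists of fillers and of whole cells of children, so it contains a multiple
of $k$ fillers. We let $F$ be the area of the fillers, an integer.

A column island is always split by its column decomposition. A row island is
split by the {\bf row decomposition}, defined by exchanging the axes. In both
cases we write $F(Q)$ for the area of the fillers of the island $Q$.

\begin{lemma}\label{fill}
Each vertical run of a column island $Q$ contains at least $k$ fillers. If
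$Q'$ ranges over the children of $Q$, then
\begin{equation}
|Q|=F(Q)+\sum|Q'|,\qquad p(Q)\le4F(Q)+2\sum F(Q').\label{perim}
\end{equation}
The same holds for row islands, with horizontal runs.
\end{lemma}

\pf The rod at the bottom of a run is horizontal and has a corner at a grid
point of $\partial Q$, so its label is $\langle v\rangle$. As it lies along
$\partial Q$, it is not in a hole of a component. So it is a filler, and the
first assertion follows.

Thus the horizontal sides of $Q$ have total length at most $2F(Q)$. In the
same way the vertical sides of a child $Q'$ have total length at most
$2F(Q')$. The vertical sides of $Q$ are covered by those of the children and
by the ends of the fillers, and these ends have total length $2F(Q)$. \done

An island is a {\bf train} if $F=1$, and is {\bf large} if $F\ge2$. By Lemma
\ref{fill}, a row island which is a train is a single run, say of $n$ cells.
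Its vertical rods are all fillers, so there are $k$ of them, and they include
its first and last rods. In the $k-1$ gaps between them lie $n-1$
{\bf blocks}, that is, $k\times k$ squares of horizontal rods. So there are
$t_n=\binom{n+k-3}{n-1}$ such trains of length $n$, and for $0<y<1$
\begin{equation}
\sum_{n\ge1}t_ny^n=\frac y{(1-y)^{k-1}},\qquad
\sum_{n\ge1}\frac{t_n}ny^n=\frac{(1-y)^{2-k}-1}{k-2}.\label{gf}
\end{equation}

\section{The entropy}
We count tilings by counting the ways of placing the children. Islands are
taken up to translation, and the length of a train is always called $n$.

\begin{lemma}\label{kraft}
Let $s>0$, and give each row island $Q$ a weight $w(Q)\ge0$ such that
\begin{equation}
e^{-s}+k\sum_{Q\ {\rm large}}w(Q)
+\sum_{Q\ {\rm train}}\Big(1+\frac k{sn}\Big)w(Q)\le1.\label{cond}
\end{equation}
Then for every polygon $R$,
$$\sum_{{\rm tilings\ of\ }R}e^{-2sF}\prod_{Q'}w(Q')\le1,$$
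where $F$ and the children $Q'$ are those of the column decomposition.
\end{lemma}

\pf Slide each child down by its shift, so that it lies on the grid of $R$.
The children stay inside $R$, stay disjoint, and keep their order in each
vertical run. They leave $F$ cells empty. Call the result the {\bf picture} of
the tiling.

To recover the tiling from its picture, record the shift of each large child.
For each train, count the consecutive fillers directly beneath each of its $n$
cells, and record the least of these counts, $d$. The bottom of the train is
at distance $d$ above the highest of the children, or pieces of $\partial R$,
which come next below it. The picture tells us which these are. So the trains
can be put back in order from the bottom up, and the fillers are then
determined.

No filler is counted for two trains, so $\sum nd\le kF$ and
$e^{-sF}\le\prod e^{-snd/k}$. Since
$\sum_{d\ge0}e^{-snd/k}\le1+k/(sn)$, our sum is at most
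$$\sum_{\rm pictures}e^{-sF}\prod_{\rm large}k\,w(Q')
\prod_{\rm trains}\Big(1+\frac k{sn}\Big)w(Q').$$
Now build a picture by scanning the cells of $R$ in lexicographic order. The
first undecided cell is either empty or the first cell of a new child. By
(\ref{cond}) the weights of these choices add up to at most $1$. By induction
on the number of undecided cells, the sum over pictures is at most $1$. \done

For later use we bound a little more than the number of tilings. Put
$$\theta=\log\log k-C,\qquad\lambda=k/\theta,$$
where the constant $C>0$ is chosen below. Define the {\bf cost} of an island by
$$\phi(Q)=1+\frac{|n-\theta|}{\sqrt\theta}\ \mbox{ for a train},\qquad
\phi(Q)=F(Q)+p(Q)+\sum\phi(Q')\ \mbox{ if $Q$ is large}.$$
This recursion ends, since the children of an island are smaller than it. The
cost of a tiling of the $kL\times kL$ square is $\Phi=F+\sum\phi(Q')$, taken
from its column decomposition.

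\begin{lemma}\label{upper}
There is a constant $C$ such that, for all large $k$ and all $L$, the sum of
$e^\Phi$ over the tilings of the $kL\times kL$ square is at most
$\lambda^{L^2}$.
\end{lemma}

\pf We first show, by induction on area, that for each polygon $P$ and each
$m\ge2$
\begin{equation}
\sum e^{\phi(Q)}\le\lambda^{|P|}\,k^{-2m/3}\,6^{-p(P)}.\label{ind}
\end{equation}
The sum is over the column islands $Q$ of shape $P$ with $F(Q)=m$. By
symmetry, the same bound will then hold for row islands.

Let $b=6e$ and $s=\frac18\log k$. Give a row island $Q'$ the weight
$$w(Q')=e^{\phi(Q')}\lambda^{-|Q'|}b^{2F(Q')},$$
except that large islands of area at least $|P|$ get weight $0$. Let us check
(\ref{cond}). Up to translation there are at most $3^p$ polygons of perimeter
$p$. So by induction the large islands contribute at most
$$k\sum_{p\ge1}3^p6^{-p}\sum_{m\ge2}(b^2k^{-2/3})^m=O(k^{-1/3}).$$
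For the trains, use $e^{|x|}\le e^x+e^{-x}$ and put
$y_\pm=e^{\pm1/\sqrt\theta}\theta/k$. By (\ref{gf}) they contribute at most
$$eb^2\sum_\pm e^{\mp\sqrt\theta}\Big(y_\pm+\frac k{s(k-2)}\Big)(1-y_\pm)^{-k}.$$
Here $(1-y_\pm)^{-k}=\exp(\theta\pm\sqrt\theta+O(1))$. So for large $k$ this
is at most an absolute constant times $e^\theta/s=8e^{-C}$. We fix $C$ so as
to make it less than $\frac12$. Then (\ref{cond}) holds for all large $k$,
whatever $P$ is.

For an island $Q$ counted in (\ref{ind}), the two relations (\ref{perim}) give
$$e^{\phi(Q)}\lambda^{-|P|}k^{2m/3}6^{p(P)}
\le(eb^4\theta k^{-1/3})^m\prod w(Q')\le e^{-2sm}\prod w(Q'),$$
since $e^{-2s}=k^{-1/4}$ and $k$ is large. Summing, we get (\ref{ind}) from
Lemma \ref{kraft}.

Now that (\ref{ind}) is known for all polygons, (\ref{cond}) holds with no
weights set to $0$. A tiling of the square satisfies
$$e^\Phi\lambda^{-L^2}\le(e/\lambda)^F\prod w(Q')\le e^{-2sF}\prod w(Q'),$$
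and one more use of Lemma \ref{kraft} finishes the proof. \done

Trains also give a matching lower bound. Stacks of them, of a fixed length,
already underlie the strip estimates of \cite{DR}. We let their lengths vary,
and let them grow with $k$.

\begin{thm}\label{entropy}
As $k\to\infty$, we have $\lambda_k=k/(\log\log k+O(1))$.
\end{thm}

\pf Lemma \ref{upper} gives $\lambda_k\le k/(\log\log k-C)$.

For the other direction, take a strip of width $kL$ and height $k+r$, where
$r\ge1$. Divide its $L$ columns into intervals. On each interval put a train,
at one of $r$ heights, and fill in above and below with horizontal rods.
Different choices give different tilings, since we recover the trains by
reading the vertical rods from left to right in groups of $k$. If $a_L$ is the
number of choices and $a_0=1$, then
$$\sum_La_Ly^L=\frac1{1-ry(1-y)^{1-k}}.$$
Take $r=\lfloor k/(\log k\log\log k)\rfloor$ and $y=(\log\log k+1)/k$. Then
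$ry(1-y)^{1-k}$ tends to $e>1$, so for large $k$ the series diverges at $y$.
As $a_{L+M}\ge a_La_M$, it follows that $\lim a_L^{1/L}\ge1/y$.

The square holds $\lfloor kL/(k+r)\rfloor$ such strips, and the rest of it can
be filled with horizontal rods. Hence
$$\lambda_k\ge(1/y)^{k/(k+r)}\ge k^{-r/k}/y
\ge\frac{k\,e^{-1/\log\log k}}{\log\log k+1}=\frac k{\log\log k+O(1)}.$$
\done

\noindent{\bf Remark.} Here is the reason for the double logarithm. A train of
length $n$ has about $k^{n-1}/(n-1)!$ tilings. Area is worth a factor of about
$k$ per cell, so the train can afford about $k/(n\log k)$ units of vertical
play. The product is $k^n/(n!\log k)$, and its $n$th root is greatest when $n$
is near $\log\log k$.

\section{Typical tilings}
Choose a tiling of the $kL\times kL$ square uniformly at random. Decompose it,
then decompose its large children, and so on, until only fillers and trains
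are left. Let $T$ be the number of these trains.

\begin{thm}\label{local}
Let $k$ be large and let $u\in\Z^2$. For all sufficiently large $L$ the
following hold, with absolute constants.
\begin{enumerate}
\item The expected proportion of the square not covered by blocks of trains is
$O(1/\log\log k)$, and
$$\E\,T=\big(1+O((\log\log k)^{-1/2})\big)\frac{L^2}{\log\log k}.$$
\item Choose a unit square $z$ uniformly among those for which $z$ and $z+u$
lie in the square. The rods covering $z$ and $z+u$ are parallel with
probability
$$1-O\Big(\frac{1+\|u\|_1/k}{\log\log k}\Big).$$
\end{enumerate}
\end{thm}

\pf By Jensen's inequality, Lemma \ref{upper} and Theorem \ref{entropy},
$$\E\,\Phi\le\log\frac{\lambda^{L^2}}{N(L)}
=L^2\Big(\log\frac\lambda{\lambda_k}+o(1)\Big)=O(L^2/\theta)$$
for large $L$.

The part of the square outside the blocks consists of the fillers of the
square, of the large islands, and of the trains. Its area is at most $\Phi$.
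Summing over trains, we also have $0\le L^2-\sum n\le\Phi$ and
$\sum|n-\theta|\le\sqrt\theta\,\Phi$. So
$|\theta T-L^2|\le(1+\sqrt\theta)\Phi$, which proves the first assertion.

For the second, join each $z$ to $z+u$ by a translate of one fixed path of
$\|u\|_1$ steps. The boundaries of the large islands contain at most $k\Phi$
unit segments, and each segment is crossed by at most $\|u\|_1$ of the paths.
So, except for at most $(2k^2+k\|u\|_1)\Phi$ choices of $z$, both $z$ and
$z+u$ lie in blocks and the path crosses no such boundary. Their trains are
then children of the same large island, or of the square. The blocks of such
trains all have the same direction. As there are $(1-o(1))k^2L^2$ choices of
$z$, the assertion follows. \done

\section{Thin rods}
We now take the limits in the other order. After rescaling, this means tiling
a fixed $L\times L$ square with rods of length $1$ whose thickness tends to
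$0$. Let $\rho$ be the proportion of rods which have the less frequent
direction.

\begin{thm}\label{global}
For a uniformly random tiling of the $kL\times kL$ square,
$$\lim_{L\to\infty}\ \limsup_{k\to\infty}\ \E\,\rho=0.$$
\end{thm}

\pf Fix a large $L$ and let $k\to\infty$. We begin with a lower bound for
$N(L)$. Use $L-1$ of the strips from the proof of Theorem \ref{entropy}, with
$r=\lfloor k/L\rfloor$. In each, take trains of length $q=\lceil\log L\rceil$,
except for one which may be shorter. A train of length $n$ can be chosen in
$rt_n\sim k^n/(L(n-1)!)$ ways. By Stirling's formula
$(L\,q!)^{1/q}\sim\log L$ as $L\to\infty$. So for large $k$
\begin{equation}
N(L)\ge(k/\log L)^{L^2-L}e^{-\epsilon(L)L^2},\label{low}
\end{equation}
where $\epsilon(L)$ does not depend on $k$ and tends to $0$ as $L\to\infty$.

Call a tiling {\bf plain} if, in its column decomposition, $F=L$ and all the
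children are trains. We claim that all but $O_L(k^{L^2-L-1})$ tilings are
plain or are the transpose of a plain tiling.

Decompose a tiling as far as possible, continuing inside the trains. The
filler area $F$ of the square and the numbers $F(Q)\ge1$ of all the islands
add up to $L^2$, so there are at most $L^2$ islands. Say that an island is
{\bf fixed} if it is a child of the square with shift $0$. Record which
islands are fixed, and the shape and position of each island in the picture of
its parent. The number of possible records is bounded in terms of $L$. The
record and the shifts of the islands which are not fixed determine the tiling.
So a record belongs to at most $k^{L^2-D}$ tilings, where
$$D=F+\sum_{Q\ {\rm fixed}}F(Q)+\sum_{Q\ {\rm not\ fixed}}(F(Q)-1).$$

Divide the cells of the square into the horizontal runs of the fixed islands
and the maximal vertical lines of the remaining cells. Each horizontal piece
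contains at least $k$ fillers of its island, by Lemma \ref{fill}. Each
vertical piece contains at least $k$ fillers of the square, since its lowest
rod cannot belong to a child with nonzero shift. So $D$ is at least the number
of pieces. Now either every column contains a vertical piece, or some column
contains none and then every row contains a horizontal piece. Hence $D\ge L$.

If $D=L$, all the pieces have the same direction. If they are vertical, then
$F=L$ and every island is a train, so the tiling is plain. If they are
horizontal, the fixed islands cover the square. Two of them cannot share a
side of a cell, since they come from different components of $P_0$. So the
square is itself a row island, its fillers have area $L$, and its children are
trains. Then the transposed tiling is plain. This proves the claim.

By (\ref{low}), the exceptional tilings are a vanishing proportion of all
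tilings, and the number $A$ of plain tilings is at least $N(L)/3$ for large
$k$. A plain tiling with $T$ trains has $kT$ vertical rods out of $kL^2$, so
$\rho\le T/L^2$.

It remains to bound $T$. Apply Lemma \ref{kraft} with $s=L/\log L$, giving the
weight $0$ to large islands and the weight $e(\tau/k)^n$ to trains, where
$\tau=\log s-2$. By (\ref{gf}), the left side of (\ref{cond}) tends to
$e^{-s}+e(e^\tau-1)/s<1$ as $k\to\infty$. The trains of a plain tiling cover
$L^2-L$ cells, so we obtain
$$\sum_{\rm plain}e^T\le e^{2sL}(k/\tau)^{L^2-L}.$$
By Jensen's inequality and (\ref{low}), the average of $T$ over the $A$ plain
tilings is at most
$$2sL+L^2\log\frac{\log L}\tau+\epsilon(L)L^2+\log3.$$
This does not depend on $k$, and it is $o(L^2)$ as $L\to\infty$. Since $\rho$
is unchanged by transposition, the theorem follows. \done

By symmetry, each direction is the dominant one with probability tending to
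$\frac12$. It is natural to ask whether the same happens as $L\to\infty$ with
$k$ large and fixed. Our bounds on the entropy differ by $O(1/\log\log k)$ per
cell, and this is too much to rule out islands of unbounded size.

\end{document}
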